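\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title{On the weak Greenberg problem for $\Z_p$-extensions with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We construct number fields $F$ which have exactly one $\Z_p$-extension unramified outside a certain $p$-adic prime, and for which the unramified Iwasawa module of this extension is nonzero but has no nonzero finite submodule. This module can be taken to be $A[[T]]$, for any nontrivial finite abelian $p$-group $A$, or to be free over $\Z_p$. Thus the analogue of the weak Greenberg conjecture considered by Yanagisawa fails for every odd $p$.
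\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime, let $F$ be a number field, and let $\Sigma$ be a set of primes of $F$ above $p$. Suppose that $F$ has exactly one $\Z_p$-extension $F_\infty$ unramified outside $\Sigma$. The Galois group $X(F_\infty)$ of the maximal unramified abelian pro-$p$ extension of $F_\infty$ is a finitely generated torsion module over $\Lambda=\Z_p[[\Gal(F_\infty/F)]]\simeq\Z_p[[T]]$.

The basic example is a totally real field satisfying Leopoldt's conjecture, with $\Sigma$ the set of all $p$-adic primes. In this case Greenberg's conjecture \cite{G} predicts that $X(F_\infty)$ is finite. Its weak form \cite{N} predicts only that $X(F_\infty)$, when it is nonzero, contains a nonzero finite submodule.

Much of what is known about these conjectures extends to general pairs $(F,\Sigma)$; see Yanagisawa \cite{Y}. The finiteness of $X(F_\infty)$ does not hold in this generality (see \cite[\S 1.1]{Y} and the references given there). There remains the weak form, which is the subject of \cite[Problem 1.5]{Y}:

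\medskip
{\it If $X(F_\infty)\neq 0$, must $X(F_\infty)$ contain a nonzero finite $\Lambda$-submodule?}
\medskip

Theorems 1.6--1.8 of \cite{Y} give equivalent conditions under various hypotheses, among them total ramification at a single prime and the $\Sigma$-adic Leopoldt conjecture.

We show that the answer is no for every odd $p$, even when these two hypotheses hold together. Recall that the {\it $\PP$-adic Leopoldt conjecture} for $F$ says that $\Z_p\otimes\OO_F^\times$ injects into the pro-$p$ completion of the local units at $\PP$.

\begin{Theorem}\label{thmA}
Let $p$ be an odd prime and let $A$ be a finite abelian $p$-group of exponent $p^n>1$. There are infinitely many number fields $F$ of degree $4p^n$, each with a prime $\PP\mid p$, such that
\begin{itemize}
\item[$(i)$] $F$ has exactly one $\Z_p$-extension $F_\infty$ unramified outside $\PP$;
\item[$(ii)$] $\PP$ is totally ramified in $F_\infty/F$, and the $\PP$-adic Leopoldt conjecture holds for every layer of $F_\infty/F$;
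\item[$(iii)$] $X(F_\infty)\simeq A\otimes_{\Z_p}\Lambda$.
\end{itemize}
\end{Theorem}

Multiplication by $T$ is injective on $A\otimes\Lambda$, so this module has no nonzero finite submodule. Its $\mu$-invariant is positive. The second theorem shows that assuming $\mu=0$ does not change the answer.

\begin{Theorem}\label{thmB}
Let $p$ be an odd prime and let $n\geq1$. There are infinitely many number fields $F$ of degree $4p^n$, each with a prime $\PP\mid p$, such that
\begin{itemize}
\item[$(i)$] $F$ has exactly one $\Z_p$-extension $F_\infty$ unramified outside $\PP$;
\item[$(ii)$] the $\PP$-adic Leopoldt conjecture holds for $F$;
\item[$(iii)$] $X(F_\infty)\simeq\Lambda/(\nu_n)$, where $\nu_n=((1+T)^{p^n}-1)/T$. In particular, $X(F_\infty)$ is free of rank $p^n-1$ over $\Z_p$.
\end{itemize}
\end{Theorem}

Theorem \ref{thmA} determines the $p$-class groups $Cl_{F_j}$ of all the layers $F_j$.

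\begin{Corollary}\label{corC}
For the fields of Theorem \ref{thmA}, one has $Cl_{F_j}\simeq A\otimes\Z_p[\Gal(F_j/F)]$ for all $j\geq0$, and no nontrivial class of $Cl_{F_j}$ capitulates in $F_\infty$.
\end{Corollary}

\begin{Remark}
The degree of $F$ depends only on the exponent of $A$. Hence $\mu$ is already unbounded for such extensions of fields of degree $4p$.
\end{Remark}

The idea of producing a positive $\mu$-invariant by genus theory, from primes which split completely in a $\Z_p$-extension, is due to Iwasawa \cite{I}. It was developed by Ozaki \cite{O1}, who obtained prescribed values of $\mu$, and in \cite{HW} and \cite{HM}. Our additional task is to keep the $\Z_p$-extension unique while excluding finite submodules.

We start from a quartic CM field $K$ with a dihedral $\Z_p$-extension $K_\infty$ ramified at one prime $\p$, and we make a cyclic base change $F/K$ which is inert at $\p$. Controlling a Galois group after a base change by a choice of Frobenius elements is the method of Ozaki \cite{O2} and of Hajir--Maire--Ramakrishna \cite{HMR}. Maire--Sankara \cite{MS} impose inertness at given primes at the same time, by linear disjointness of governing fields, and we use this technique too. In our situation the uniqueness of $F_\infty$ is obtained by prescribing one Frobenius element modulo $(p,T^2)$ in an Iwasawa module of $K_\infty$. Theorem \ref{thmB} uses instead the well-known failure of the $\Sigma$-adic Leopoldt conjecture for certain CM fields (for this conjecture, see \cite{M}).

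Section 1 constructs $K$ and proves a stability criterion over $K_\infty$. The two theorems and the corollary are proved in Section 2. Section 3 comments on the construction and on the scope of the results.

\bigskip
{\bf Preliminaries}
\smallskip

Throughout, $p$ is odd. We set $\omega_j=(1+T)^{p^j}-1$ and $\m=(p,T)\subset\Lambda$. A prime of a field also stands for the set of primes above it in any extension.

\smallskip
$\bullet$ For an algebraic extension $L$ of $\Q$, we write $X_\Sigma(L)$ for the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $\Sigma$, and $X(L)=X_\emptyset(L)$.

\smallskip
$\bullet$ Let $L$ be a number field. Set $E_L=\Z_p\otimes\OO_L^\times$, and let $U_v$ be the pro-$p$ completion of the local units at $v$. For $\Sigma$ finite, class field theory gives the exact sequence
\begin{equation}\label{cft}
E_L\longrightarrow\prod_{v\in\Sigma}U_v\longrightarrow X_\Sigma(L)\longrightarrow Cl_L\longrightarrow0 .
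\end{equation}
Suppose that $L$ is totally imaginary, that $\zeta_p\notin L$, and that $[L_\PP:\Q_p]=[L:\Q]/2$. Then $E_L$ is free, of rank one less than that of $U_\PP$. Therefore
\begin{equation}\label{leo}
X_\PP(L)\text{ has $\Z_p$-rank }1\iff E_L\to U_\PP\text{ is injective.}
\end{equation}

$\bullet$ If $L_\infty/L$ is a $\Z_p$-extension unramified outside $\Sigma$, with layers $L_j$, the sequence
\begin{equation}\label{desc}
0\longrightarrow X_\Sigma(L_\infty)/\omega_j\longrightarrow X_\Sigma(L_j)\longrightarrow\Gal(L_\infty/L_j)\longrightarrow0
\end{equation}
is exact. If only one prime ramifies in $L_\infty/L$, and it is totally ramified, then
\begin{equation}\label{one}
X(L_\infty)/\omega_j\simeq Cl_{L_j}
\end{equation}
(see \cite[\S 13.3]{W}). Extension of ideals from $L_j$ to $L_{j'}$ then corresponds to multiplication by $\omega_{j'}/\omega_j$.

\smallskip
$\bullet$ We identify ray class characters with Galois characters. For a $\Z_p$-module with an involution, the exponents $+$ and $-$ denote the two eigenspaces.

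\section{Ingredients of the proofs}

\subsection{A dihedral $\Z_p$-extension ramified at one prime}

\subsubsection{The base field}

\begin{propo}\label{base}
There is an imaginary biquadratic field $K$, with real quadratic subfield $K^+$, such that
\begin{itemize}
\item[$(i)$] $p=\p\p'$ splits in $K^+$, and $\p$ and $\p'$ are inert in $K$;
\item[$(ii)$] the class numbers of $K$ and $K^+$ are prime to $p$;
\item[$(iii)$] some unit $\varepsilon$ of $K^+$ is not a $p$th power in $K^+_\p=\Q_p$.
\end{itemize}
\end{propo}

\begin{proof}
As $p$ is odd, $Cl_K$ is the direct sum of the $p$-class groups of the three quadratic subfields. For $p=3$, take $K=\Q(\sqrt{-1},\sqrt7)$ and $\varepsilon=8+3\sqrt7$. The three class numbers are $1$, and $\varepsilon\equiv8\pm3\not\equiv\pm1\pmod{\p^2}$.

Let $p\geq5$. There are two consecutive quadratic nonresidues modulo $p$. Otherwise $\{1,2,3,4\}$ and each of the pairs $\{5,6\},\dots,\{p-2,p-1\}$ would contain at most one nonresidue, for a total of at most $(p-3)/2$. Multiplying two consecutive nonresidues by $4$, we find $t_0$ such that $2-t_0$ and $-2-t_0$ are nonresidues. Since $t_0\not\equiv\pm2$, we may assume that $-1\leq t_0\leq p-3$ and $t_0\neq2$.

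For $t\equiv t_0\pmod p$, the polynomial $Y^2-tY+1$ has two roots $\varepsilon^{\pm1}$ in $\Z_p^\times$. Their Teichm\"uller representatives $\xi^{\pm1}$ do not depend on $t$. If $\varepsilon$ is a $p$th power, then $t\equiv\xi+\xi^{-1}\pmod{p^2}$. So we can choose $t\in\{t_0,t_0+p\}$ such that $\varepsilon$ is not a $p$th power. For $|t|\leq1$ the roots have order $3$, $4$ or $6$, and are $p$th powers. Hence $3\leq t\leq2p-3$.

Set $K=\Q(\sqrt{2-t},\sqrt{-2-t})$. Then $K^+=\Q(\sqrt{t^2-4})$, and $(i)$ and $(iii)$ hold. A real quadratic field of discriminant $D$ has class number at most $\sqrt D/2$ \cite{L}. For $K^+$ we have $D\leq t^2-4$, so its class number is less than $p$.

The imaginary quadratic subfields have the form $\Q(\sqrt{-a})$ with $a<2p$. Let $-d$ be the discriminant of such a field and $\kappa$ its character. If $d\leq4$, the class number is $1$. Otherwise it equals
$$\frac1{2-\kappa(2)}\sum_{0<x<d/2}\kappa(x).$$
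This is at most $d/2\leq a/2$ when $d$ is odd, and at most $d/8\leq a/2$ when $d$ is even. So it is less than $p$, and $(ii)$ follows.
\end{proof}

We fix $K$, $\p$ and $\varepsilon$ for the rest of the paper. We also fix an integer $h\geq1$, prime to $p$ and divisible by the class numbers of $K$ and $K^+$, and a generator $\varpi\in K^+$ of $\p^h$.

\subsubsection{The extension $K_\infty/K$}\label{Kinf}

The field $K_\p$ is the unramified quadratic extension of $\Q_p$. It does not contain $\zeta_p$, and $U_\p=U_\p^+\oplus U_\p^-$ with $U_\p^\pm\simeq\Z_p$. The group $E_K=E_{K^+}$ is generated by $\varepsilon$ and maps onto $U_\p^+$. By (\ref{cft}),
$$X_\p(K)\simeq U_\p^-\simeq\Z_p .$$
Let $K_\infty/K$ be the corresponding $\Z_p$-extension, with layers $K_j$ and Galois group $\Gamma$. It is totally ramified at $\p$. A pro-$p$ group with procyclic abelianization is procyclic, so
\begin{equation}\label{triv}
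X_\p(K_\infty)=0 .
\end{equation}

We have $\Gal(K_\infty/K^+)=\Gamma\rtimes\langle c\rangle$, where the involution $c$ acts on $\Gamma$ by inversion. Every element outside $\Gamma$ is conjugate to $c$. Let $\gamma=1+T$ generate $\Gamma$, and set
$$\tau=\gamma-\gamma^{-1}\in\Lambda .$$
Then $\tau\Lambda=T\Lambda$, and $c$ sends $\tau$ to $-\tau$.

\begin{defn}
A prime $\q\nmid p$ of $K^+$ is called \emph{inert} if it is inert in $K/K^+$.
\end{defn}

The norm $N\q$ is always that of $\q$ as a prime of $K^+$. The Frobenius elements of an inert prime $\q$ in $K_\infty/K^+$ are the conjugates of $c$. Thus $\q$ splits completely in $K_\infty/K$, and we can fix a prime $\tilde\q\mid\q$ of $K_\infty$ with decomposition group $\langle c\rangle$.

\subsection{The genus module}\label{genus}

Let $S$ be a finite set of inert primes. For each $\q\in S$, let $e_\q>1$ be a power of $p$ dividing $N\q^2-1$. Let $M_S$ be the maximal abelian pro-$p$ extension of $K_\infty$ which is unramified outside $S\cup\{\p\}$, and whose inertia groups above each $\q\in S$ are killed by $e_\q$. It is Galois over $K^+$. Hence
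$$V_S=\Gal(M_S/K_\infty)$$
is a $\Lambda$-module with a compatible action of $c$. We write it additively. Let $x_\q\in V_S$ generate the inertia group at $\tilde\q$.

\begin{lem}\label{VS}
One has $V_S=\bigoplus_{\q\in S}(\Lambda/e_\q)\,x_\q$ and $c\,x_\q=N\q\cdot x_\q$. Moreover, there is a Frobenius element $y_\q\in V_S$ at $\tilde\q$ with $c\,y_\q=y_\q$.
\end{lem}

\begin{proof}
By (\ref{triv}) and (\ref{desc}), $X_\p(K_j)$ has rank $1$. By (\ref{leo}), $E_{K_j}$ injects into the local units at $\p$. So (\ref{cft}) gives an exact sequence
$$0\longrightarrow\bigoplus_{\q\in S}\ \bigoplus_{v\mid\q}U_v\longrightarrow X_{S\cup\{\p\}}(K_j)\longrightarrow X_\p(K_j)\longrightarrow0 .$$
As $\q$ splits completely in $K_j/K$, the inner sum is isomorphic to $\Lambda/(N\q^2-1,\omega_j)$. Passing to the inverse limit and using (\ref{triv}), we get $X_{S\cup\{\p\}}(K_\infty)\simeq\bigoplus_\q\Lambda/(N\q^2-1)$. The description of $V_S$ follows.

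We can lift $c$ to a Frobenius element of $M_S/K^+$ at a prime above $\tilde\q$. This lift acts on tame inertia by $N\q$, and it acts trivially on the decomposition group modulo inertia. If $y\in V_S$ is any Frobenius element at $\tilde\q$, we may therefore take $y_\q=(y+cy)/2$.
\end{proof}

\subsection{Stability over $K_\infty$}

Keep $S$ and the $e_\q$ as above. Let $F/K$ be a cyclic extension of degree $p^n$, unramified outside $S$, with ramification index $e_\q$ at each $\q\in S$. Assume that $e_\q=p^n$ for some $\q$, and set $F_\infty=FK_\infty$.

Let $\chi$ be a character of the absolute Galois group of $K$, with values in $\Z/p^n$, which cuts out $F$. It induces a $\Gamma$-invariant surjection $\chi:V_S\to\Z/p^n$, with kernel
$$W=\Gal(M_S/F_\infty).$$
Since $V_S$ is killed by $p^n$, we can define
$$\rho_\q=\chi(x_\q)\,y_\q-\chi(y_\q)\,x_\q\in W\qquad(\q\in S).$$

\begin{propo}\label{stab}
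If the $\rho_\q$ generate $W$ as a $\Lambda$-module, then $X_\p(F_\infty)=W$.
\end{propo}

\begin{proof}
Let $M'$ be the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $\p$, and set $\G=\Gal(M'/K_\infty)$. The character $\chi$ is injective on the inertia groups of $V_S$ above $S$, so $M_S\subset M'$. The inertia groups of $\G$ above $\q\in S$ have order $e_\q$. Hence $\G^{ab}=V_S$, and it remains to show that $\G$ is abelian.

Set $C=[\G,\G]/[[\G,\G],\G]$. Commutators define a continuous, alternating, $\Gamma$-equivariant pairing $[\ ,\ ]:V_S\times V_S\to C$, whose image generates $C$ topologically. It vanishes on $W\times W$, because $M'/F_\infty$ is abelian.

Choose $s\in V_S$ with $\chi(s)=1$, and define $f:W\to C$ by $f(w)=[s,w]$. Since $\gamma s-s\in W$, the map $f$ is $\Lambda$-linear. Writing $x$ and $y$ as multiples of $s$ plus elements of $W$, we find
$$[x,y]=f\big(\chi(x)y-\chi(y)x\big)\qquad(x,y\in V_S).$$
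In particular, $f$ is onto.

A decomposition group of $\G$ above $\tilde\q$ is abelian: its inertia subgroup is cyclic of order $e_\q$, and Frobenius acts on it by $N\q^2\equiv1\pmod{e_\q}$. Therefore $f(\rho_\q)=[x_\q,y_\q]=0$. The hypothesis now gives $C=0$, and the pro-$p$ group $\G$ is abelian.
\end{proof}

\subsection{Governing fields}

\begin{lem}\label{cheb}
Let $b_1,\dots,b_r\in(K^+)^\times$ be independent modulo $p$th powers, let $I\subset\{1,\dots,r\}$, and let $n\geq1$. Let $M/K^+$ be a finite Galois extension containing $K$, such that $M/K$ is a $p$-extension unramified at $\p'$. Let $g\in\Gal(M/K^+)$. Then there are infinitely many primes $\el$ of $K^+$ such that
\begin{itemize}
\item[$(i)$] $g$ is a Frobenius element at $\el$, and $N\el\equiv1\pmod{p^n}$;
\item[$(ii)$] for $i\in I$, $b_i$ is a $p^n$th power modulo $\el$;
\item[$(iii)$] for $i\notin I$, $b_i$ is not a $p$th power modulo $\el$.
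\end{itemize}
\end{lem}

\begin{proof}
Consider the governing field $R=K^+(\mu_{p^n},b_1^{1/p^n},\dots,b_r^{1/p^n})$. As $\zeta_p\notin K^+$, the $b_i$ stay independent modulo $p$th powers in every abelian extension of $K^+$. As $p$ is unramified in $K^+$, Kummer theory gives
$$\Gal(R/K^+)\simeq\mu_{p^n}^{\,r}\rtimes(\Z/p^n)^\times .$$
By Chebotarev's theorem, it suffices to prove that $R\cap M=K^+$.

The only quadratic subextension of $R/K^+$ lies in $K^+(\zeta_p)$ and is ramified at $\p$. So $R\cap K=K^+$, and $\Gal(RK/K)\simeq\Gal(R/K^+)$. In a quotient of this group which is a $p$-group, the element $-1\in(\Z/p^n)^\times$ becomes trivial, and hence so does the subgroup $\mu_{p^n}^{\,r}$, which it inverts. Thus $RK\cap M\subset K(\mu_{p^n})$. But $K(\mu_{p^n})/K$ is totally ramified at $\p'$. Therefore $RK\cap M=K$, and $R\cap M=R\cap K=K^+$.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem \ref{thmA}}

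Write $A=\bigoplus_{i=1}^m\Z/p^{a_i}$, with $a_1=n$ and $1\leq a_i\leq n$. We will take $S=\{\q_1,\dots,\q_m,\el_1,\el_2\}$, with
$$e_{\q_i}=p^{a_i},\qquad e_{\el_1}=e_{\el_2}=p^n .$$

\subsubsection{The primes $\q_i$ and $\el_1$}

Since $K\cap K^+(\mu_{p^n})=K^+$, we can choose distinct inert primes $\q_1,\dots,\q_m$ with $N\q_i\equiv-1\pmod{p^n}$. Let $\beta_i\in K^+$ generate $\q_i^h$.

Choose a homomorphism $\iota_i:(\OO_K/\q_i)^\times\to\Z/p^n$ with image of order $p^{a_i}$. It vanishes on $(\OO_{K^+}/\q_i)^\times$, whose order is prime to $p$. Since $\varepsilon$ generates $E_K$, it vanishes on all the units of $K$. So we obtain a ray class character $\chi_i$ of $K$ by setting
$$\chi_i(\ag)=\iota_i(\alpha),\qquad\text{where }\ag^h=(\alpha).$$
It is ramified only at $\q_i$, with index $p^{a_i}$, and $\chi_i(\p\OO_K)=0$. We normalize $x_{\q_1}$ by $\chi_1(x_{\q_1})=1$.

The elements $\varepsilon,\varpi,\beta_1,\dots,\beta_m$ are independent modulo $p$th powers. Lemma \ref{cheb}, applied with $M=K$ and $g\neq1$, gives a new inert prime $\el_1$ with $N\el_1\equiv1\pmod{p^n}$ such that

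\smallskip
(a) $\varpi,\beta_1,\dots,\beta_m$ are $p$th powers modulo $\el_1$, and $\varepsilon$ is not.
\smallskip

Let $\beta_0\in K^+$ generate $\el_1^h$. After multiplying it by a power of $\varepsilon$, we may assume that $\beta_0$ is a $p$th power in $K^+_\p$.

\subsubsection{The prime $\el_2$}

Set $S_0=\{\q_1,\dots,\q_m,\el_1\}$ and $J=(p,\tau^2)\subset\Lambda$.

\begin{lem}\label{l2}
There are infinitely many inert primes $\el_2\notin S_0$ with $N\el_2\equiv1\pmod{p^n}$ such that
\begin{itemize}
\item[{\rm(b)}] none of $\varepsilon,\varpi,\beta_0,\beta_1,\dots,\beta_m$ is a $p$th power modulo $\el_2$;
\item[{\rm(c)}] the Frobenius element of $\tilde\el_2$ in $V_{S_0}/JV_{S_0}$ is $\tau x_{\q_1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M_1/K_\infty$ be the finite extension with group $V_{S_0}/JV_{S_0}$. It is Galois over $K^+$. Lift $c$ to an involution $\tilde c\in\Gal(M_1/K^+)$. By Lemma \ref{VS}, $c\,x_{\q_1}=-x_{\q_1}$. Hence $w=\frac12\tau x_{\q_1}$ commutes with $\tilde c$, and $g=\tilde c\,w$ satisfies $g^2=\tau x_{\q_1}$.

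Choose an open normal subgroup $H$ of $\Gal(M_1/K^+)$ which is contained in $\Gal(M_1/K)$ and meets the finite group $\Gal(M_1/K_\infty)$ trivially. Then $H$ embeds in $\Gamma$, so $g$ acts on $H$ by inversion. For $\eta\in H$ we have $g\eta=\eta^{-1/2}g\,\eta^{1/2}$. Thus every element of $gH$ is conjugate to $g$.

Apply Lemma \ref{cheb} to $M=M_1^H$, to the image of $g$, and to the independent elements listed in (b), with $I=\emptyset$. We obtain infinitely many primes $\el_2$ which satisfy (b), and for which $g$ is the Frobenius element at some prime of $M_1$ above $\el_2$. Since $g$ lifts $c$, the prime $\el_2$ is inert, and we may take $\tilde\el_2$ below this prime of $M_1$. Its residue degree over $K^+$ is $2$, so its Frobenius element in $M_1/K_\infty$ is $g^2$.
\end{proof}

\subsubsection{The field $F$}

Fix $\el_2$ as in Lemma \ref{l2}. For $j=1,2$, let $\ind_j:(\OO_{K^+}/\el_j)^\times\to\Z/p^n$ be the homomorphism with $\ind_j(\varepsilon)=1$. The formula
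$$\chi_0(\ag)=\ind_1(\alpha)-\ind_2(\alpha),\qquad\text{where }\ag^h=(\alpha),$$
defines a ray class character of $K^+$. It is ramified exactly at $\el_1$ and $\el_2$, with index $p^n$. By (a) and (b),
\begin{equation}\label{nonzero}
\chi_0(\p)\not\equiv0\quad\text{and}\quad\chi_0(\q_i)\not\equiv0\pmod p\qquad(1\leq i\leq m).
\end{equation}

Let $F/K$ be the extension cut out by
$$\chi=\chi_0|_K+\chi_1+\dots+\chi_m .$$
It is cyclic of degree $p^n$, unramified outside $S$, and has ramification index $e_\q$ at each $\q\in S$. Since $\chi(\p\OO_K)=2\chi_0(\p)$ is a unit, $\p$ is inert in $F/K$. Let $\PP$ be the prime of $F$ above it. Then $F_\infty=FK_\infty$ is a $\Z_p$-extension of $F$, totally ramified at $\PP$ and unramified elsewhere. Varying $\el_2$ gives infinitely many fields $F$.

\subsubsection{The module $X_\PP(F_\infty)$}

Write $V=V_S$, and normalize $x_{\el_1}$ and $x_{\el_2}$ so that
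$$\chi(x_{\el_1})=\chi(x_{\el_2})=\chi(x_{\q_1})=1 .$$
For $\q\in S\setminus\{\el_1\}$, set $z_\q=x_\q-\chi(x_\q)x_{\el_1}$. This element is killed by $e_\q$, and Lemma \ref{VS} gives
\begin{equation}\label{W}
W=(\Lambda/p^n)\,\tau x_{\el_1}\oplus\bigoplus_{\q\neq\el_1}(\Lambda/e_\q)\,z_\q\ \simeq\ B\otimes\Lambda,
\qquad B=(\Z/p^n)^2\oplus A .
\end{equation}

\begin{propo}\label{key}
The $\rho_\q$, $\q\in S$, generate $W$. Hence $X_\PP(F_\infty)=W\simeq B\otimes\Lambda$.
\end{propo}

\begin{proof}
By (\ref{W}), the space $W/\m W$ has dimension $m+2$, and the kernel of $W/\m W\to V/\m V$ is the line spanned by $\tau x_{\el_1}$. By Nakayama's lemma and Proposition \ref{stab}, it suffices to prove the following two statements.

\medskip
$\bullet$ {\it The $m+1$ elements $\rho_{\el_1},\rho_{\q_1},\dots,\rho_{\q_m}$ are independent in $V/\m V$.}

On $V/\m V$, the involution $c$ fixes $x_{\el_1}$ and $x_{\el_2}$, and sends each $x_{\q_i}$ to its negative. So all the $y_\q$ lie in the plane $P$ spanned by $x_{\el_1}$ and $x_{\el_2}$. The characters $\chi_1,\dots,\chi_m$, taken modulo $p$, vanish on $P$. By (\ref{nonzero}),
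$$\chi(y_{\q_i})\equiv\chi_0(y_{\q_i})=2\chi_0(\q_i)\not\equiv0\pmod p .$$
Thus, modulo $P$, the element $\rho_{\q_i}$ is a nonzero multiple of $x_{\q_i}$.

The element $\rho_{\el_1}$ lies in $P$, and we must show that it is nonzero. For an ideal $\ag$ of $K^+$ prime to $\p\el_2$, choose a generator $\alpha$ of $\ag^h$ which is a $p$th power in $K^+_\p$. It is unique up to the $p$th power of a unit. Setting $\theta(\ag)=\ind_2(\alpha)\bmod p$, we get a ray class character of $K^+$ modulo $\p^2\el_2$. It induces a linear form on $V/\m V$ which vanishes on $x_{\el_1}$. By (b),
$$\theta(\rho_{\el_1})=\theta(y_{\el_1})=2\theta(\el_1)=2\ind_2(\beta_0)\neq0\quad\text{in }\F_p .$$

$\bullet$ {\it One has $\rho_{\el_2}\equiv\tau x_{\el_1}\pmod{\m W}$.}

We have $V_{S_0}=V/\Lambda x_{\el_2}$. By (c), there are integers $a$ and $b$ with
$$y_{\el_2}\equiv\tau x_{\q_1}+(a+b\tau)\,x_{\el_2}\pmod{JV}.$$
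The elements $y_{\el_2}$, $\tau x_{\q_1}$ and $x_{\el_2}$ are fixed by $c$, while $\tau x_{\el_2}$ is sent to its negative. Therefore $b\equiv0\pmod p$.

Consider the additive map $\pi:V\to W$ given by $\pi(v)=v-\chi(v)x_{\el_2}$. It kills $x_{\el_2}$ and is the identity on $W$, which contains $\tau V$. So $\pi(JV)\subset pW+\tau W=\m W$. It follows that
$$\rho_{\el_2}=\pi(y_{\el_2})\equiv\tau x_{\q_1}=\tau x_{\el_1}+\tau z_{\q_1}\equiv\tau x_{\el_1}\pmod{\m W}.\qedhere$$
\end{proof}

The quotients $W/\omega_j$ are finite. By (\ref{desc}), $X_\PP(F_j)$ has rank $1$ for every $j$. For $j=0$, this is $(i)$. The field $F_j$ is totally imaginary of degree $4p^{n+j}$, it does not contain $\zeta_p$, and its prime above $\PP$ has local degree $2p^{n+j}$. So (\ref{leo}) gives $(ii)$.

\subsubsection{The module $X(F_\infty)$}\label{unr}

Let $I_\p\subset V$ be the inertia group at the unique prime of $K_\infty$ above $\p$. As $F/K$ is unramified at $\p$, we have $I_\p\subset W$. By Proposition \ref{key},
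$$X(F_\infty)=W/I_\p .$$

\begin{lem}\label{two}
The $\Lambda$-module $I_\p$ is generated by two elements.
\end{lem}

\begin{proof}
Let $Y$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty K_\p$. The pro-$p$ completion of $K_\p^\times$ is $\Z_p^3$, so local class field theory gives $Y/TY\simeq\Z_p^2$. The quotient of $Y$ by its inertia subgroup is $\Z_p$, with trivial action of $\Gamma$. Hence $Y$ has $\Lambda$-generators $\varphi$ and $u$ whose images in this quotient are $1$ and $0$. The inertia subgroup is then generated by $T\varphi$ and $u$, and it maps onto $I_\p$.
\end{proof}

\begin{lem}\label{order}
One has $\#Cl_F=\#A$.
\end{lem}

\begin{proof}
The group $\Gal(F_\infty/K_\infty)$ acts trivially on $W$. By (\ref{one}), the cyclic group $\Gal(F/K)$ acts trivially on $Cl_F$, so the $p$-Hilbert class field of $F$ is abelian over $K$. It is therefore the maximal abelian $p$-extension of $K$, unramified outside $S$, whose inertia group at each $\q\in S$ is killed by $e_\q$. By (\ref{cft}), its Galois group over $K$ is the quotient of $\bigoplus_{\q\in S}U_\q/U_\q^{e_\q}\simeq B$ by the image of $\varepsilon$. This image has order $p^n$, by (a). Thus $[F:K]\cdot\#Cl_F=p^n\,\#A$.
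\end{proof}

Identify $W$ with $B\otimes\Lambda$, and let $w_1,w_2$ generate $I_\p$. By (\ref{one}) and Lemma \ref{order}, their images in $W/TW=B$ generate a subgroup of order $p^{2n}$. This subgroup is free of rank $2$ over $\Z/p^n$, so it is a direct summand of the $\Z/p^n$-module $B$. Choose a homomorphism $r:B\to(\Z/p^n)^2$ sending these two images to the standard basis. Then $r$ is split, and $\ker r\simeq A$.

The map $r\otimes1:W\to(\Lambda/p^n)^2$ sends $w_1,w_2$ to a basis, since it does so modulo $T$. As $I_\p$ is killed by $p^n$, this map restricts to an isomorphism on $I_\p$. Therefore
$$W=I_\p\oplus\big((\ker r)\otimes\Lambda\big),\qquad X(F_\infty)\simeq A\otimes\Lambda .$$
This proves $(iii)$, and Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}

\subsubsection{An auxiliary CM field}

Apply Lemma \ref{cheb} with $M=K_1$ and with $g$ a generator of $\Gal(K_1/K)$. We obtain infinitely many primes $\el$ of $K^+$ such that
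\begin{itemize}
\item[$-$] $\el$ splits in $K$, and the two primes above it are inert in $K_\infty/K$;
\item[$-$] $N\el\equiv1\pmod{p^n}$, and $\varepsilon$ and $\varpi$ are $p^n$th powers modulo $\el$.
\end{itemize}
Fix such a prime, and a surjection $\ind:(\OO_{K^+}/\el)^\times\to\Z/p^n$. The map $\ag\mapsto\ind(\alpha)$, where $\ag^h=(\alpha)$, is a ray class character. It cuts out a totally real cyclic extension $L^+/K^+$ of degree $p^n$, totally ramified at $\el$ and unramified elsewhere, in which $\p$ splits completely.

Set $L=KL^+$ and $L_\infty=LK_\infty$. Then $L$ is a CM field, and
$$\Gal(L_\infty/K)=\Gamma\times G,$$
where we identify $\Gamma$ with $\Gal(L_\infty/L)$, and where $G=\Gal(L_\infty/K_\infty)=\langle\sigma\rangle$. Let $N_G\in\Z_p[G]$ be the norm element.

\begin{propo}\label{CM}
One has $X(L_\infty)=X_\p(L_\infty)\simeq\Z_p[G]/(N_G)$, and $\Gamma$ acts trivially on this module.
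\end{propo}

\begin{proof}
Write $Z=X_\p(L_\infty)=\Gal(M'/L_\infty)$ and $\G=\Gal(M'/K_\infty)$.

\smallskip
$\bullet$ Exactly two primes of $K_\infty$ lie above $\el$. Choose an inertia group in $\G$ above each of them. Both map isomorphically onto $G$, so they are generated by lifts $s$ and $zs$ of $\sigma$, with $z\in Z$. By (\ref{triv}), these two elements generate $\G^{ab}$. Since $s$ has order $p^n$, the element $z$ generates
$$\ker(\G^{ab}\to G)=Z/(\sigma-1)Z .$$
By Nakayama's lemma, $z$ generates $Z$ over $\Z_p[G]$. The equalities $s^{p^n}=(zs)^{p^n}=1$ give $N_Gz=0$. So $Z$ is a quotient of $\Z_p[G]/(N_G)$, which is free of rank $p^n-1$ over $\Z_p$.

\smallskip
$\bullet$ The field $L$ has $p^n$ primes $v$ above $\p$. Each is fixed by complex conjugation, and $L_v=K_\p$. Since $L$ is CM and $\zeta_p\notin L$, we have $E_L^-=0$. By (\ref{cft}), $X_\p(L)^-$ has rank $p^n$. By (\ref{desc}), $Z/(\gamma-1)Z$ has rank at least $p^n-1$.

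Comparing with the first step, we see that $Z\simeq\Z_p[G]/(N_G)$ and that $\Gamma$ acts trivially on $Z$. Hence $\Gal(M'/L)=X_\p(L)$ is free of rank $p^n$ over $\Z_p$, and it is equal to its minus part.

\smallskip
$\bullet$ The inertia group of $X_\p(L)$ at $v\mid\p$ is therefore a quotient of $U_v^-\simeq\Z_p$. It maps onto $\Gamma\simeq\Z_p$, so it meets $Z$ trivially. Thus $M'/L_\infty$ is unramified, and $X(L_\infty)=Z$.
\end{proof}

\subsubsection{Change of the base field}

Let $F$ be the fixed field of the closed subgroup of $\Gamma\times G$ generated by $\gamma\sigma$. This subgroup is isomorphic to $\Z_p$ and has index $p^n$. So $[F:\Q]=4p^n$, and $F_\infty:=L_\infty$ is a $\Z_p$-extension of $F$. It is unramified outside $p$, like every $\Z_p$-extension, and it is unramified above $\p'$.

The inertia group of $\p$ in $\Gamma\times G$ is $\Gamma$, and the inertia group of a prime above $\el$ is $G$. Both map onto $\Gal(F/K)$. Thus $F$ has a single prime $\PP$ above $\p$, of local degree $2p^n$. Also $\el$ ramifies in $F/K$, so varying $\el$ gives infinitely many fields $F$.

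By Proposition \ref{CM}, the generator $\gamma\sigma$ of $\Gal(F_\infty/F)$ acts on $X(F_\infty)$ as $\sigma$. Identifying this generator with $1+T$, we get
$$X(F_\infty)=X_\PP(F_\infty)\simeq\Lambda/(\nu_n),$$
which is $(iii)$. The quotient of this module by $T$ is $\Z/p^n$. By (\ref{desc}), $X_\PP(F)$ has rank $1$. This is $(i)$, and $(ii)$ follows from (\ref{leo}). \qed

\subsection{Proof of Corollary \ref{corC}}

By (\ref{one}), $Cl_{F_j}\simeq A\otimes(\Lambda/\omega_j)$. For $j'\geq j$, multiplication by $\omega_{j'}/\omega_j$ embeds $\Lambda/\omega_j$ in $\Lambda/\omega_{j'}$, with $\Z_p$-free cokernel. So it remains injective after tensoring with $A$. \qed

\section{Remarks}

\subsection{On the primes of norm $-1$ modulo $p$}

Suppose that the primes $\q_i$ are left out of the construction of \S 2.1. Then $F$ is a CM field with $E_F^-=0$, and (\ref{cft}) shows that $X_\PP(F)$ has rank at least $p^n$. So uniqueness is lost. The proof reflects this. Frobenius elements at inert primes can be chosen fixed by $c$, and $\tau x_\q$ is fixed by $c$ only when $N\q\equiv-1\pmod p$. Without such a prime, condition (c) cannot be imposed.

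\subsection{On the $\Sigma$-ramified module}

Assume that $X_\Sigma(F)$ has rank $1$ and that the $\Sigma$-adic Leopoldt conjecture holds. Theorems 1.7 and 1.8 of \cite{Y} state that $X(F_\infty)$ has no nonzero finite submodule if and only if $X_\Sigma(F_\infty)=X(F_\infty)$, in each of two cases:
\begin{itemize}
\item[$-$] the primes of $\Sigma$ have degree one and ramify in $F_\infty/F$;
\item[$-$] the cokernel of $E_F\to\prod_{v\in\Sigma}U_v$ is torsion-free.
\end{itemize}
Theorem \ref{thmA} shows that the equivalence is false without an extra hypothesis of this kind. For the fields of that theorem, $X(F_\infty)$ has no nonzero finite submodule, while by \S\ref{unr} the kernel of $X_\PP(F_\infty)\to X(F_\infty)$ is $(\Lambda/p^n)^2$.

\subsection{On the scope of the results}

The arguments use throughout that $p$ is odd, and we do not treat $p=2$. Our fields $F$ are totally imaginary and are not CM, and infinitely many primes split completely in $F_\infty/F$. The theorems therefore do not bear on Greenberg's conjecture for totally real fields, on its weak form, or on the case where $\Sigma$ is a $p$-adic CM type. They show that the weak form is not a consequence of the uniqueness of the $\Z_p$-extension and the Leopoldt property, even when one adds either total ramification at a single prime or the vanishing of $\mu$.

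\end{document}
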